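\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Dh}{\hat{D}}
\newcommand{\Ocal}{\mathcal{O}}

\title{A short inductive analysis of the lace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lace expansion for spread-out self-avoiding walks and oriented
percolation leads to a convolution recursion in time. Van der Hofstad and
Slade proved, under model-independent assumptions, that its critical
solution is asymptotically Gaussian when $d>4$. We give a short and
elementary proof of their theorem, with the same assumptions and the same
error estimates. After random walk is factored out, the recursion is
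controlled by one estimate which holds for all Fourier modes at once.
The induction step then reduces to the intermediate value theorem.
\end{abstract}

\section{The lace expansion}

\subsection{The recursion relation}

We study the equation
\begin{equation}\label{rec}
 f_0(k;z)=1,\qquad
 f_n(k;z)=\sum_{m=1}^{n}g_m(k;z)f_{n-m}(k;z)+e_n(k;z)\quad(n\ge1),
\end{equation}
for real-valued functions of $k\in[-\pi,\pi]^d$ and $z>0$. Equations of
this kind are produced by the lace expansion of Brydges and Spencer
\cite{BS85}. In applications, $f_n$ is the Fourier transform of a
two-point function at time $n$, and $z$ is an activity or a bond density.

The basic example is a random walk on $\Zd$ with step distribution $D$.
Here $g_1=z\Dh$, with $\Dh(k)=\sum_xD(x)e^{ik\cdot x}$, and all other
coefficients vanish. At the critical value $z=1$ the solution is $\Dh^n$,
which obeys the central limit theorem. Van der Hofstad and Slade
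\cite[Theorem~1.1]{HS02} showed that this behaviour persists for $d>4$
when the other coefficients are small. Their theorem is applied to
oriented percolation in \cite{HS03a} and to self-avoiding walks in
\cite{HS03b}. The difficulty is that the coefficients are known to be
small only when the solution is already known to be well behaved, and
this requires $z$ to be tuned to an unknown critical value.

The proof in \cite{HS02} develops the inductive method of \cite{HHS98}.
It advances four coupled hypotheses. These concern approximate critical
points, approximate diffusion constants, a product formula for $f_n(k)$
at small $k$, and bounds at large $k$, with the boundary between small
and large $k$ depending on $n$. The extension in \cite{HHS08} follows the
same scheme, and we know of no other proof under these assumptions. The
fixed point method of Bolthausen and Ritzmann \cite{BR01}, simplified in
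\cite{ABR16}, gives sharper conclusions in $x$-space, but it requires
Gaussian spatial bounds on the coefficients, which are not available
here. The short convergence proofs of \cite{BHK18,LS26,Slad22} treat the
two-point function summed over time, and do not give estimates at
fixed $n$.

Our proof rests on a single bound for $f_n-\Dh f_{n-1}$, valid for every
$k$ (Lemma~\ref{lem-r}). It needs no product formula, no estimates on
ratios of the $f_n$, and no matching of two regimes in $k$. The diffusion
constant appears only after the induction is complete.

Several ingredients have predecessors. At $k=0$, Lemma~\ref{lem-r} is a
bound on increments of the kind proved in \cite{ABR16,BR01}. Those papers
also compare the solution with its own total mass times a Gaussian, and
Lemma~\ref{lem-comp} is a Fourier version of that idea. Factoring out
random walk and inverting the remainder in a convolution algebra is the
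strategy of \cite{BHK18}, where the variable is space rather than time.
Weights which dominate their own convolution square are standard in
renewal theory \cite{CNW73}, and our construction of the critical point
is a shooting argument of Bleher--Sinai type \cite{BS73}. The main new
ingredient is the $k$-dependent weight \eqref{wdef}, which makes these
ideas work uniformly in $k$.

\subsection{Assumptions on the recursion relation}

We use the assumptions of \cite{HS02}, with their original names. All
functions depend on a parameter $L\ge1$. We fix $d>4$ and write
\[
 \theta=\frac d2>2,\qquad \beta=L^{-d},\qquad
 a(k)=1-\Dh(k),\qquad \sigma^2=\sum_x|x|^2D(x).
\]
Also, $k^2=|k|^2$ and $\|h\|_1=(2\pi)^{-d}\int_{[-\pi,\pi]^d}|h(k)|\,d^dk$.
As in \cite{HS02}, functions are understood to be measurable, and the
derivatives which appear in the assumptions are understood to exist.

\smallskip\noindent{\bf Assumption S.}
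The functions $f_n$, $g_n$ and $e_n$ are invariant under permutations and
sign changes of the coordinates of $k$.

\smallskip\noindent{\bf Assumption D.}
We have $g_1=z\Dh$ and $e_1=0$, where $D$ is a probability distribution
on $\Zd$ with $\sum_x|x|^{2+2\epsilon}D(x)<\infty$ for some $\epsilon>0$.
There are $c_0,c_1>0$ and $\eta\in(0,1]$, independent of $L$, such that
$\sup_xD(x)\le c_0\beta$, $a(k)<2-\eta$ for all $k$, and
\begin{equation}\label{alow}
 a(k)\ge c_1L^2k^2\quad(\|k\|_\infty\le L^{-1}),\qquad
 a(k)>\eta\quad(\|k\|_\infty\ge L^{-1}).
\end{equation}

The last two assumptions are conditional on the bounds
\begin{equation}\label{fbds}
 \|\Dh^2f_m(\cdot;z)\|_1\le K\beta m^{-\theta},\qquad
 |f_m(0;z)|\le K,\qquad |\nabla^2f_m(0;z)|\le K\sigma^2m.
\end{equation}
We state them together, for a fixed $\alpha\in(0,1)$.

\smallskip\noindent{\bf Assumptions E and G.}
For each $K>1$ there are positive constants $B=B(K)$ and $L_1(K)$ with
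the following property. Let $L\ge L_1(K)$ and $n\ge1$, and let
$I\subset[1-\alpha,1+\alpha]$ be an interval on which \eqref{fbds} holds
for $1\le m\le n$. Then, for $z\in I$, $2\le m\le n+1$,
$\epsilon'\in[0,\epsilon]$ and all $k$,
\begin{gather}
 |e_m(k;z)|\le B\beta m^{-\theta},\qquad
 |e_m(k;z)-e_m(0;z)|\le B\beta a(k)m^{1-\theta},\label{E}\\
 |g_m(k;z)|\le B\beta m^{-\theta},\qquad
 |\nabla^2g_m(0;z)|\le B\beta\sigma^2m^{1-\theta},\label{G1}\\
 |\partial_zg_m(0;z)|\le B\beta m^{1-\theta},\label{G2}\\
 \big|g_m(k;z)-g_m(0;z)-a(k)\sigma^{-2}\nabla^2g_m(0;z)\big|
 \le B\beta a(k)^{1+\epsilon'}m^{1+\epsilon'-\theta}.\label{G3}
\end{gather}

We have omitted the parts of the assumptions of \cite{HS02} that we do
not need, namely the local boundedness of $f_n$ and the upper bounds on
$\sigma^2$ and on $a(k)/k^2$. We use \eqref{G2} only to know that
$g_m(0;\cdot)$ is continuous on $I$.

\subsection{Main result}

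Let $\kappa_0=1\wedge\epsilon\wedge\frac{d-4}{2}$.

\begin{theorem}\label{thm}
Let $d>4$, and suppose that Assumptions S, D, E and G hold. There is an
$L_0$, depending only on $d$ and the constants in the assumptions, such
that for $L\ge L_0$ there are positive numbers $z_c$, $A$ and $v$, each
equal to $1+\Ocal(\beta)$, with the following properties. For every
$\delta\in(0,\kappa_0)$ and all $n\ge1$,
\begin{itemize}
\item[(a)] $\displaystyle
 f_n\Big(\frac{k}{\sqrt{v\sigma^2n}};z_c\Big)
 =Ae^{-k^2/2d}\big[1+\Ocal(k^2n^{-\delta})+\Ocal(n^{-(d-4)/2})\big]$,
\item[(b)] $\displaystyle
 -\frac{\nabla^2f_n(0;z_c)}{f_n(0;z_c)}
 =v\sigma^2n\big[1+\Ocal(\beta n^{-\delta})\big]$,
\item[(c)] $\|\Dh^2f_n(\cdot;z_c)\|_1\le \mathrm{const.}\,\beta n^{-d/2}$.
\end{itemize}
For any $\gamma>0$ with $v\gamma+\delta<\kappa_0$, part (a) holds
uniformly over those $k$ for which $\ell=k/\sqrt{v\sigma^2n}$ lies in
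$[-\pi,\pi]^d$ and $a(\ell)\le\gamma n^{-1}\log n$. Moreover, at $z=z_c$,
\begin{equation}\label{formulae}
 \sum_{m\ge1}g_m(0)=1,\qquad
 A=\frac{1+\sum_{m\ge1}e_m(0)}{\sum_{m\ge1}mg_m(0)},\qquad
 v=-\frac{\sum_{m\ge1}\nabla^2g_m(0)}{\sigma^2\sum_{m\ge1}mg_m(0)}.
\end{equation}
\end{theorem}

The constants in (b) and (c) are independent of $L$. Those in (a) may
depend on $L$, as they do in \cite{HS02}. The proof also shows that
\eqref{fbds}--\eqref{G3} hold at $z_c$ for all $m\ge2$. The December
2000 version of \cite[Theorem~1.1]{HS02} is the case
$\delta<1\wedge\epsilon\wedge\frac{d-4}{4}$ with $\gamma$ sufficiently
small. That paper goes on to identify $z_c$ through the susceptibility
and to derive an averaged local limit theorem. We do not revisit those
two further results.

\subsection{Organisation}

Section~\ref{sec-ih} states the induction hypothesis and shows that it
implies \eqref{fbds}. The induction step is in Section~\ref{sec-adv}, and
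Theorem~\ref{thm} is deduced in Section~\ref{sec-pf}. No result from the
references is used in the proofs.

\section{Induction hypothesis}\label{sec-ih}

\subsection{Statement of the induction hypothesis}

Let $K>1$ be a constant, to be chosen in Section~\ref{sec-adv}. Set
\begin{equation}\label{defs}
 \lambda=B(K)\beta,\qquad
 t_n=\lambda\sum_{m>n}m^{-\theta}\le\lambda n^{1-\theta},\qquad
 \zeta_n(z)=\sum_{m=1}^ng_m(0;z)-1.
\end{equation}
Thus $\zeta_n$ measures the departure from criticality seen up to time
$n$, and $t_n$ is the largest departure that later coefficients obeying
\eqref{G1} could cancel. We will construct compact intervals
$I_1\supset I_2\supset\cdots$ with the following property.

\begin{description}
\item[(H$_n$)]
For $z\in I_n$, the bounds \eqref{E}--\eqref{G3} hold for $2\le m\le n$,
and $|\zeta_m(z)|\le t_m$ for $1\le m\le n$. The function $\zeta_n$
equals $t_n$ at one endpoint of $I_n$ and $-t_n$ at the other.
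\end{description}

In this section, $C$ and $C_1$ denote constants which depend only on
$d,c_0,c_1,\eta$, and $C$ may vary between occurrences. In particular,
\emph{they do not depend on $K$}. We assume that $\lambda\le\lambda_0$,
where $\lambda_0\le1$ is a small positive constant which also depends
only on $d,c_0,c_1,\eta$. We usually omit $z$ from the notation, and an
omitted Fourier argument is $k$.

\subsection{Initialisation of the induction}

Since $\zeta_1(z)=z-1$, (H$_1$) holds with $I_1=[1-t_1,1+t_1]$.

\subsection{Convolution bounds}

For $j\ge1$ and $a=a(k)\in[0,2)$, we define the weight
\begin{equation}\label{wdef}
 w_j=\frac{a}{(1+aj)^d}+\frac{j^{1-\theta}}{1+aj}.
\end{equation}

\begin{lemma}\label{lem-w}
(i) We have $w_i\le2^dw_j$ whenever $i\ge j/2$, and
\[
 \sum_{j\ge1}w_j\le C,\qquad \sum_{i=1}^{j-1}w_iw_{j-i}\le Cw_j.
\]
(ii) If $x_i=\Dh x_{i-1}+y_i$ for $1\le i\le j$, and $h=\lceil j/2\rceil$,
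then
\[
 |x_j|\le\frac{C|x_h|}{(1+aj)^d}+\frac{Cj}{1+aj}\max_{h\le i\le j}|y_i|.
\]
\end{lemma}

\begin{proof}
(i) The first bound is clear from \eqref{wdef}. The second holds because
$\int_0^\infty a(1+at)^{-d}dt\le1$ and $\theta>2$. The third follows from
the first two, since one of $i$ and $j-i$ is at least $j/2$.

(ii) We have $x_j=\Dh^{j-h}x_h+\sum_{h<i\le j}\Dh^{j-i}y_i$. Since
$0\le a<2-\eta$, we also have $|\Dh|=|1-a|\le1-\eta a/2$. Hence
$|\Dh|^{j-h}\le e^{-\eta a(j-1)/4}\le C(1+aj)^{-d}$, and
$\sum_{h<i\le j}|\Dh|^{j-i}\le j\wedge\frac{2}{\eta a}\le Cj/(1+aj)$.
\end{proof}

\subsection{Consequences of the induction hypothesis}\label{sec-cons}

Throughout this subsection we assume (H$_n$), and we take $z\in I_n$ and
$1\le j\le n$. Let $r_0=1$ and $r_j=f_j-\Dh f_{j-1}$, so that
\begin{equation}\label{fr}
 f_j=\sum_{i=0}^j\Dh^{j-i}r_i.
\end{equation}
For critical random walk, $r_j=0$ for all $j\ge1$. The following lemma is
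our main estimate.

\begin{lemma}\label{lem-r}
For all $k$, we have $|r_j|\le C\lambda w_j$.
\end{lemma}

\begin{proof}
Let $p_1=(z-1)\Dh$, and $p_m=g_m$ for $m\ge2$. Then \eqref{rec} reads
$r_j=\sum_{m=1}^jp_mf_{j-m}+e_j$, and substitution of \eqref{fr} gives
\begin{equation}\label{rrec}
 r_j=\sum_{i=1}^jq_ir_{j-i}+e_j,\qquad\text{where}\quad
 q_j=\sum_{m=1}^j\Dh^{j-m}p_m.
\end{equation}

We first bound $q_j$. For $1\le m\le n$,
\[
 |p_m(k)|\le\lambda m^{-\theta},\qquad
 |p_m(k)-p_m(0)|\le2\lambda am^{1-\theta}.
\]
For $m=1$ this follows from $|z-1|\le t_1\le\lambda$, and for $m\ge2$
from \eqref{G1} and from \eqref{G3} with $\epsilon'=0$. Since
$\zeta_j=\sum_{m=1}^jp_m(0)$ and $|1-\Dh^m|\le ma$, we obtain
\[
 |q_j-\Dh^j\zeta_j|
 =\Big|\sum_{m=1}^j\Dh^{j-m}\big[p_m(k)-\Dh^mp_m(0)\big]\Big|
 \le3\lambda a\sum_{m\ge1}m^{1-\theta}.
\]
As $|\zeta_j|\le t_j$, it follows that $|q_j|\le C\lambda(a+j^{1-\theta})$.
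We insert this bound, at time $\lceil j/2\rceil$, into
Lemma~\ref{lem-w}(ii) for the recursion $q_i=\Dh q_{i-1}+p_i$. The result
is
\[
 |q_j|\le C\lambda\frac{a+j^{1-\theta}}{(1+aj)^d}
 +C\lambda\frac{j^{1-\theta}}{1+aj}\le C\lambda w_j.
\]
Also $|e_j|\le\lambda j^{-\theta}\le3\lambda w_j$, because $1+aj\le3j$.
Thus $|q_j|+|e_j|\le C_1\lambda w_j$ for $1\le j\le n$.

Now suppose that $|r_i|\le2C_1\lambda w_i$ for $1\le i<j$, which is
vacuous when $j=1$. By \eqref{rrec} and Lemma~\ref{lem-w}(i),
\[
 |r_j|\le C_1\lambda w_j+2C_1^2\lambda^2\sum_{i=1}^{j-1}w_iw_{j-i}
 \le2C_1\lambda w_j,
\]
provided $\lambda_0$ is small enough. The lemma follows by induction
on $j$.
\end{proof}

By \eqref{fr} and Lemmas~\ref{lem-w}(i) and \ref{lem-r}, for small
$\lambda_0$ we have
\begin{equation}\label{sup}
 |f_j-\Dh^j|\le\sum_{i=1}^j|r_i|\le C\lambda\le\tfrac12.
\end{equation}
In particular, $|f_j(k)|\le2$ and $f_j(0)\ge\frac12$.

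\begin{lemma}\label{lem-L1}
We have $\|\Dh^2f_j\|_1\le C\beta j^{-\theta}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem-w}(ii) to $f_i=\Dh f_{i-1}+r_i$. With \eqref{sup}
and Lemma~\ref{lem-r}, this gives, for $k\ne0$,
\[
 |f_j|\le\frac{C}{(1+aj)^d}+\frac{Cjw_j}{1+aj}
 \le\frac{C}{(1+aj)^d}+\frac{C}{a^2j^{\theta}}.
\]
By \eqref{alow}, the region $\|k\|_\infty\le L^{-1}$ therefore
contributes at most
\[
 C\int_{\Rd}\frac{d^dk}{(1+c_1jL^2k^2)^d}
 +\frac{C}{j^\theta}\int_{\|k\|_\infty\le L^{-1}}\frac{d^dk}{L^4|k|^4}
 \le C\beta j^{-\theta},
\]
where we used $d>4$. Elsewhere $a>\eta$, so that $|f_j|\le Cj^{-\theta}$.
This suffices, since $\|\Dh^2\|_1=\sum_xD(x)^2\le c_0\beta$.
\end{proof}

Next we compare $f_j(k)$ with $\mu^jf_j(0)$. We will take $\mu=1$ during
the induction, and $\mu=1-va$ afterwards.

\begin{lemma}\label{lem-comp}
Let $\mu\in[0,1]$ and $S_i=\sum_{m=1}^i[g_m(k)-\mu^mg_m(0)]$. Then
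\[
 |f_j(k)-\mu^jf_j(0)|\le8\sum_{i=1}^j|S_i|+C\lambda(a+1-\mu).
\]
\end{lemma}

\begin{proof}
The sequence $\phi_i=\mu^if_i(0)$ solves \eqref{rec} with coefficients
$\mu^mg_m(0)$ and $\mu^me_m(0)$. Hence $y_i=f_i(k)-\phi_i$ obeys $y_0=0$
and $y_i=\sum_{m=1}^ig_m(k)y_{i-m}+\rho_i$, where
\[
 \rho_i=\sum_{m=1}^i[g_m(k)-\mu^mg_m(0)]\phi_{i-m}
 +[e_i(k)-\mu^ie_i(0)].
\]
Therefore $y_j=\sum_{i=1}^ju_{j-i}\rho_i$, where $u$ is the solution of
\eqref{rec} with the same $g_m$ and with every $e_m$ replaced by zero.
This replacement preserves the bounds in (H$_n$), which are all that was
used to prove \eqref{sup}. So $|u_i|\le2$ for $i\le n$, and
$|y_j|\le2\sum_{i=1}^j|\rho_i|$.

By \eqref{E}, the last term of $\rho_i$ is at most
$\lambda(a+1-\mu)i^{1-\theta}$ in absolute value, and this is summable.
Put $\phi_{-1}=0$. By summation by parts, the first term of $\rho_i$
equals $\sum_{l=0}^{i-1}(\phi_l-\phi_{l-1})S_{i-l}$. The lemma follows on
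summing over $i$, since by \eqref{sup}
\[
 \sum_{l=0}^n|\phi_l-\phi_{l-1}|
 \le\sum_{l=0}^n|r_l(0)|+2\sum_{l=1}^n(\mu^{l-1}-\mu^l)\le4.
 \qedhere
\]
\end{proof}

\begin{cor}\label{cor}
There is a $K_0>1$, depending only on $d,c_0,c_1,\eta$, such that
\eqref{fbds} holds with constant $K_0$ for $z\in I_n$ and $1\le m\le n$.
\end{cor}

\begin{proof}
The first two bounds are given by Lemma~\ref{lem-L1} and \eqref{sup}. For
the third, we take $\mu=1$ in Lemma~\ref{lem-comp}. Then
$|S_i|\le za+2\lambda a\sum_{m\ge2}m^{1-\theta}\le Ca$, and so
$|f_j(k)-f_j(0)|\le Cja$. Let $k_t=(t,0,\ldots,0)$. By Assumption~S,
$f_j(k_t)-f_j(0)=\frac{t^2}{2d}\nabla^2f_j(0)+o(t^2)$ and
$a(k_t)=\frac{t^2}{2d}\sigma^2+o(t^2)$. Thus
\begin{equation}\label{lap}
 \sigma^{-2}\nabla^2f_j(0)=\lim_{t\to0}\frac{f_j(k_t)-f_j(0)}{a(k_t)},
\end{equation}
and the right side is at most $Cj$ in absolute value.
\end{proof}

\section{The induction advanced}\label{sec-adv}

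We now set $K=K_0$, which is possible because $K_0$ does not depend on
$K$. We then choose $L_0\ge L_1(K)$ so that
$\lambda=B(K)L^{-d}\le\lambda_0\wedge\alpha$ for $L\ge L_0$. In
particular, $I_1\subset[1-\alpha,1+\alpha]$.

Assume (H$_n$). By Corollary~\ref{cor} and Assumptions~E and G, the bounds
\eqref{E}--\eqref{G3} hold on $I_n$ for $2\le m\le n+1$. Hence
$\zeta_{n+1}$ is continuous on $I_n$, and
\[
 |\zeta_{n+1}(z)-\zeta_n(z)|=|g_{n+1}(0;z)|
 \le\lambda(n+1)^{-\theta}=t_n-t_{n+1}\qquad(z\in I_n).
\]
It follows that $\zeta_{n+1}\ge t_{n+1}$ at one endpoint of $I_n$, and
$\zeta_{n+1}\le-t_{n+1}$ at the other. By the intermediate value theorem,
the two disjoint compact sets $\{z\in I_n:\zeta_{n+1}(z)=\pm t_{n+1}\}$
are non-empty. Choose a point from each so that their distance is
minimal, and let $I_{n+1}$ be the closed interval between them. Then
$|\zeta_{n+1}|\le t_{n+1}$ on $I_{n+1}$, since otherwise the intermediate
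value theorem would produce a closer pair. This proves (H$_{n+1}$).

\section{Proof of the main result}\label{sec-pf}

Choose $z_c\in\bigcap_nI_n$, and fix $z=z_c$ from now on. The bounds
\eqref{E}--\eqref{G3} hold for all $m\ge2$, and the results of
Section~\ref{sec-cons} hold for all $j\ge1$. Since $K$ has been fixed,
$\lambda=\Ocal(\beta)$. Constants may now depend also on $B(K)$ and on
the exponents $\kappa,\gamma,\delta$.

\subsection{Formulae for $z_c$, $A$, $v$}

We have $|z_c-1|\le t_1=\Ocal(\beta)$, and the first identity of
\eqref{formulae} follows from $|\zeta_n|\le t_n\to0$. We define $v$ by the
third identity. By \eqref{G1}, both $-\sigma^{-2}\sum_m\nabla^2g_m(0)$ and
$\sum_mmg_m(0)$ equal $z_c+\Ocal(\beta)$, so $v=1+\Ocal(\beta)$. We
increase $L_0$, if necessary, so that $\frac12\le v\le2$.

At $k=0$, Lemma~\ref{lem-r} states that $|r_j(0)|\le C\beta j^{1-\theta}$.
We define $A=\sum_{j\ge0}r_j(0)$. By \eqref{fr} and \eqref{sup},
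$A=1+\Ocal(\beta)$, $A\ge\frac12$, and
\begin{equation}\label{mass}
 f_n(0)=A+\Ocal(\beta n^{-(d-4)/2}).
\end{equation}
Since $q_j(0)=\zeta_j=-\sum_{m>j}g_m(0)$, summation of \eqref{rrec} over
$j\ge1$ at $k=0$ gives
\[
 A-1=-A\sum_{m\ge1}(m-1)g_m(0)+\sum_{m\ge1}e_m(0).
\]
In view of the first identity of \eqref{formulae}, this is the second.

\subsection{Proof of Theorem~\ref{thm}}

Parts (a) and (b) both come from the following estimate.

\begin{lemma}\label{lem-gauss}
Let $\kappa\in(0,\kappa_0)$. If $va(k)\le1$, then for all $n\ge1$,
\[
 |f_n(k)-(1-va)^nf_n(0)|\le C\beta\,na\,(a^\kappa+n^{-\kappa}).
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem-comp} with $\mu=1-va$. Let
$b_m=\sigma^{-2}\nabla^2g_m(0)+vmg_m(0)$. The definition of $v$ says that
$\sum_{m\ge1}b_m=0$. Hence, by \eqref{G1},
\[
 \Big|\sum_{m=1}^ib_m\Big|=\Big|\sum_{m>i}b_m\Big|
 \le C\beta i^{2-\theta}\le C\beta i^{-\kappa}.
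\]
Next, we write
\begin{align*}
 g_m(k)-\mu^mg_m(0)-ab_m
 &=\big[g_m(k)-g_m(0)-a\sigma^{-2}\nabla^2g_m(0)\big]\\
 &\quad-g_m(0)\big[(1-va)^m-1+mva\big].
\end{align*}
Both brackets vanish when $m=1$. For $m\ge2$, we bound the first by
\eqref{G3} with $\epsilon'=\kappa$. For the second we use
\[
 0\le(1-x)^m-1+mx\le mx\wedge(mx)^2\le(mx)^{1+\kappa}\qquad(0\le x\le1).
\]
Thus $|g_m(k)-\mu^mg_m(0)-ab_m|\le C\beta a^{1+\kappa}m^{1+\kappa-\theta}$,
which is summable in $m$ because $\kappa<\theta-2$. Altogether,
$|S_i|\le C\beta a(a^\kappa+i^{-\kappa})$. Since $\kappa<1$ and
$a+1-\mu\le3a$, the result follows from Lemma~\ref{lem-comp}.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm}(a).}
In this part only, constants may depend on $L$. Fix $\kappa$ with
$v\gamma+\delta<\kappa<\kappa_0$. Let $\ell=k/\sqrt{v\sigma^2n}$, and
write $a=a(\ell)\le\gamma n^{-1}\log n$. Then $va\le n^{-1}\log n<\frac12$,
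and $na^{1+\kappa}$ is bounded uniformly in $n$.

For real $s$ we have $0\le\frac12s^2-(1-\cos s)\le|s|^{2+2\kappa}$. We
put $s=\ell\cdot x$ and average with respect to $D$, which is symmetric
and has $2+2\kappa$ moments. Since $\ell^2\le Ca$ by \eqref{alow}, this
gives
\[
 0\le\frac{k^2}{2d}-nva\le Cn|\ell|^{2+2\kappa}\le Cna^{1+\kappa}.
\]
Also $n\log(1-va)=-nva+\Ocal(na^2)$. Therefore
\[
 na\le Ck^2,\qquad e^{k^2/2d}\le Cn^{v\gamma},\qquad
 e^{k^2/2d}(1-va)^n=1+\Ocal(na^{1+\kappa}).
\]
By Lemma~\ref{lem-gauss} and the choice of $\kappa$,
\[
 e^{k^2/2d}f_n(\ell)
 =f_n(0)+\Ocal\big(n^{v\gamma}k^2(a^\kappa+n^{-\kappa})\big)
 =f_n(0)+\Ocal(k^2n^{-\delta}).
\]
Together with \eqref{mass}, this proves (a).

\medskip\noindent\emph{Proof of Theorem~\ref{thm}(b).}
In Lemma~\ref{lem-gauss}, take $\kappa=\delta$ and $k=k_t$, divide by
$a(k_t)$, and let $t\to0$. By \eqref{lap},
\[
 \big|\sigma^{-2}\nabla^2f_n(0)+vnf_n(0)\big|\le C\beta n^{1-\delta}.
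\]
This proves (b), since $f_n(0)\ge\frac12$ and $v\ge\frac12$.

\medskip\noindent\emph{Proof of Theorem~\ref{thm}(c).}
This is Lemma~\ref{lem-L1} at $z=z_c$. \qed

\end{document}
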